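\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\allowdisplaybreaks[1]
\title{Ordinary lines, incidences, and points of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

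\begin{document}
\maketitle
\begin{abstract}
We find the optimal constants in several extremal problems on points and
lines, for algebraic points of bounded height and arbitrary degree.
If $n$ such points in complex $3$-space have at most half of their number
in any plane, then they span at least $(1/12-o(1))n^2$ ordinary lines.
For real points the constant is $1/6$. Both constants are sharp, and
match constructions of Kroeker and Lund. We also obtain sharp bounds on
ordinary lines and average line length in every higher dimension, and
prove the asymptotic form of de Zeeuw's incidence conjecture for points
of bounded height in the real plane.

Without the height bound these problems remain open. We show that the
real constant $1/6$ then fails, by giving sets with fewer than $n^2/7$
ordinary lines.

The proofs rest on a structure theorem for collinear triples. It is
obtained by applying frame normalization to the limiting distribution of
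a typical Galois conjugate of the configuration.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A line is \emph{ordinary} for a finite point set if it contains exactly
two of the points. The Sylvester--Gallai theorem provides such a line for
noncollinear real sets, and Kelly's theorem~\cite{Kelly} provides one for
noncoplanar complex sets. Basit, Dvir, Saraf, and Wolf~\cite{BDSW} asked
whether there are quadratically many when no plane holds more than half
of the points. Kroeker and Lund~\cite{KL} showed that there are. They
placed the optimal coefficient of $n^2$ between $1/40$ and $1/12$, and
posed the problem of determining it.

Their proof descends from the design-matrix method~\cite{BDWY} and is
close to work of de Borbon and Panov~\cite{dBP}. It puts the points in
isotropic position and compares the total correlation between them with
the correlation forced by collinearity. They showed that both of their
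fourth-moment estimates are individually optimal, so further information
about the configuration is needed.

The information used here is arithmetic. A configuration with algebraic
coordinates has one complex realization for each embedding of its field
of definition, and all of these have the same incidences. When the
heights of the points are bounded, we show that a typical realization is
spread out enough to make the second-moment comparison decisive. This
gives exact asymptotic constants. The class includes the cyclic Dowling
geometries and B\"or\"oczky's examples. It does not include large integer
grids, and we do not resolve the problems below for unrestricted sets.

\subsection{Results in incidence geometry}

We work in $\PP^d=\PP^d(\C)$, which includes the affine case. If
$p=[a_0:\dots:a_d]$ has coordinates in a number field $\mathbb F$, its
\emph{height} is the absolute logarithmic Weil height
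\[
\sum_v\frac{[\mathbb F_v:\Q_v]}{[\mathbb F:\Q]}\log\max_i|a_i|_v,
\]
where $v$ runs over the places of $\mathbb F$; see~\cite[Chapter~1]{BG}.
A set has \emph{height at most $h$} if all of its points do. We put no
restriction on the degree of $\mathbb F$. For instance, roots of unity
have height zero, and $2^{a/q}$ has height at most $\log2$ when
$|a|\le q$.

Write $t_2(P)$ for the number of ordinary lines of $P$, and $M_j(P)$ for
the largest number of its points in a $j$-dimensional flat. Let $V(P)$ be
the number of spanned lines and $I(P)$ the number of incidences between
them and $P$. The average line length is $\overline s(P)=I(P)/V(P)$.
Throughout, $o(1)$ refers to $n\to\infty$ with $h$ and $d$ fixed.

\paragraph{Ordinary lines.}
Our main result answers the question of Kroeker and Lund for points of
bounded height, over both $\C$ and $\R$.

\begin{theorem}[Ordinary lines in three dimensions]\label{thm:three}
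Let $P\subset\PP^3$ be a set of $n$ points of height at most $h$, with
$M_2(P)\le n/2$. Then
\[
t_2(P)\ge\left(\frac1{12}-o(1)\right)n^2.
\]
If the points are real, then
\[
t_2(P)\ge\left(\frac16-o(1)\right)n^2.
\]
\end{theorem}

The first constant is attained by the jointless cyclic Dowling
configurations. For $h\ge\log2$, the second is attained by a rescaled
form of the real construction in~\cite[Section~6.4]{KL}. That
construction improved an example of de Zeeuw~\cite{dZspace} with $n^2/4$
ordinary lines. Although it is optimal at bounded height, it is not
optimal in general.

\begin{proposition}[Unbounded height]\label{prop:rational}
There are arbitrarily large sets $P$ of $n$ rational points in $\PP^3$
with $M_2(P)=o(n)$ and $t_2(P)<n^2/7$.
\end{proposition}

\paragraph{Higher dimensions.}
Under the first condition in \eqref{eq:hyp} below, Kroeker and
Lund~\cite[Corollaries~1.1 and~3.6]{KL} bound $t_2(P)/n^2$ from below by
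$(d-3)/(2(d+1))$, and $\overline s(P)$ from above by $2+4/(3d-5)$. In each
fixed dimension they leave a gap to the Dowling examples. We close both
gaps for sets of bounded height that also satisfy a bound on planes.

\begin{theorem}[Ordinary lines and average line length]\label{thm:all}
Let $d\ge3$, and let $P\subset\PP^d$ be a set of $n$ points of height at
most $h$. Suppose that
\begin{equation}\label{eq:hyp}
M_j(P)\le\frac{j+1}{d+1}\,n\quad(0\le j<d),
\qquad M_2(P)\le\frac{2n}{d+1}.
\end{equation}
Then
\[
t_2(P)\ge\left(\frac{d-3}{2(d+1)}+\frac1{d(d+1)}-o(1)\right)n^2,
\qquad
\overline s(P)\le2+\frac4{3d-2}+o(1).
\]
\end{theorem}

Both bounds are sharp for every $d$. When $d=3$ and $n\ge4$, the
hypothesis \eqref{eq:hyp} says exactly that $M_2(P)\le n/2$.

\paragraph{The real plane.}
Langer's inequality~\cite{Langer} gives $I(P)\ge n^2/3$ when at most
$2n/3$ points are collinear. It is the source of the constant $1/3$ in
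the weak Dirac theorem~\cite{Han} and of the constant $1/9$ in Beck's
theorem~\cite{dZLanger}. De Zeeuw~\cite[Conjecture~1.5]{dZLanger}
conjectured that $I(P)\ge3n^2/8$ for real sets with at most $n/2$
collinear points.

\begin{theorem}[Incidences in the real plane]\label{thm:plane}
Let $P\subset\PP^2$ be a set of $n$ real points of height at most $h$,
with $M_1(P)\le n/2$. Then
\[
I(P)\ge\left(\frac38-o(1)\right)n^2,
\qquad
V(P)\ge\left(\frac18-o(1)\right)n^2.
\]
\end{theorem}

B\"or\"oczky's examples attain both constants. It also follows that every
noncollinear real set of bounded height has a point on at least
$(3/8-o(1))n$ spanned lines, since the case $M_1(P)>n/2$ is immediate.

\subsection{A structure theorem for collinear points}

A \emph{geometric graph} is a finite simple graph whose vertices are
distinct points of $\PP^d$. Each edge $e$ spans a line $\ell_e$, and
different edges may span the same line. A \emph{triangle} consists of
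three pairwise adjacent vertices that are not collinear. Our three
incidence theorems follow from the next result.

\begin{theorem}[Structure of nonordinary lines]\label{thm:structure}
For all $d\ge2$, $h\ge0$, and $\varepsilon>0$ there is a constant $K$ with
the following property. Let $P\subset\PP^d$ be a set of $n\ge K$ points of
height at most $h$. Then there are a geometric graph $G$ with at most $K$
edges, a set $\cQ$ of at most $K$ planes, and pairwise disjoint subsets
of $P$,
\[
P_e\subset\ell_e\setminus e\quad(e\in E(G)),
\qquad P_\Pi\subset\Pi\quad(\Pi\in\cQ),
\]
such that all but $\varepsilon n^2$ ordered pairs of distinct points of
$P$ satisfy one of the following conditions. Here $L$ is the line
spanned by the pair.
\begin{enumerate}
\item $L$ is ordinary.
\item The two points lie in classes $P_e$ and $P_f$ with $\ell_e=\ell_f$,
where $e=f$ is allowed.
\item $L\cap P$ has three points, one in each of the classes of the three
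edges of a triangle.
\item $L\cap P$ has three or four points, all in one class $P_\Pi$.
\item $L\cap P$ has three points, two in a class $P_\Pi$ and one in a
class $P_e$ with $\ell_e\subset\Pi$.
\end{enumerate}
\end{theorem}

Outside boundedly many planes, the collinear triples are thus arranged as
in a Dowling geometry. The structure of collinear triples in the plane is
also the subject of~\cite{ES} and of the recent preprint~\cite{Triples};
we use no result from either.

\subsection{Proof ideas and novelty}

We pass to a limit and divide the points into regular classes. Once the
classes of all its points are specified, a random collinear tuple has
pairwise independent entries. This holds in every realization of the
configuration. In a single realization it may say nothing, because a
class can shrink to a point. However, the product formula prevents a
nonzero determinant of bounded height from being small in most
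realizations. We can therefore choose a realization in which each class
degenerates only as much as its exact collinearities and coplanarities
require.

We are left with pairwise independent random points that are almost
surely collinear. Section~\ref{sec:nets} uses isotropic position to show
that they are coplanar and number at most four. It also shows that three
such points on three different lines are uniformly distributed on
circles. The poles of those circles become the vertices of $G$. Finally,
two inequalities for weighted graphs identify the complete graph on
$d+1$ vertices as extremal.

The normalization and the second-moment comparison are those
of~\cite{dBP,KL}, and go back to Barthe~\cite{Barthe} and, for measures,
to Kent and Tyler~\cite{KT}. The spreading of conjugates is in the spirit
of Bilu's theorem~\cite{Bilu}, although we need only Liouville's
inequality. Our limit objects are those of Elek and
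Szegedy~\cite{ElekSzegedy}, and the bound of four parallels a theorem of
Pereira and Yuzvinsky on nets~\cite{PY}. The new steps are the use of
Galois conjugates together with regularity, the classification in
Lemma~\ref{lem:three}, and the resulting optimization.

\paragraph{Conventions.}
The rank of a flat is one more than its dimension, and $r=d+1$. For points
$x,y$ represented by unit vectors $u,v$, put
$c(x,y)\coloneq|\langle u,v\rangle|^2$. Sums over $i\ne j$ are ordered.
We write $x_+\coloneq\max\{x,0\}$.

\section{Frame normalization and weighted graphs}\label{sec:frames}

\subsection{The frame operator of a measure}

For a finite Borel measure $\nu$ on $\PP^{r-1}$, put
$S(\nu)\coloneq\int uu^*\,d\nu$, where $u$ is a unit representative of the
variable point. Then $\tr S(\nu)$ is the mass of $\nu$, and
$\tr(S(\nu)S(\nu'))=\iint c\,d\nu\,d\nu'$. If $\nu$ is supported on a
line, then $S(\nu)$ has rank at most two, so
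\begin{equation}\label{eq:local}
\tr S(\nu)^2\ge\tfrac12\bigl(\tr S(\nu)\bigr)^2.
\end{equation}
Equality holds only if $S(\nu)$ is a multiple of the orthogonal
projection onto the corresponding two-dimensional subspace.

\begin{lemma}[Isotropic position]\label{lem:frame}
Let $\nu$ be a finite Borel measure on $\PP^{r-1}$.
\begin{enumerate}
\item[(i)] If $\nu$ has mass one and $\nu(U)<\rank(U)/r$ for every
nonempty proper flat $U$, then $S(A_*\nu)=I_r/r$ for some invertible
linear map $A$.
\item[(ii)] If $\nu(U)\le\rho\rank(U)$ for every flat $U$, and
$\rho'>\rho$, then $S(A_*\nu)\preceq\rho'I_r$ for some invertible $A$.
\end{enumerate}
\end{lemma}

This is the measure version of~\cite[Lemma~2.1]{KL}. We include the
standard proof in Appendix~\ref{app:frame}.

A \emph{circle measure} with \emph{poles} $u\ne v$ is the law of
$[y_u-\zeta y_v]$, where $y_u,y_v$ are any vectors representing $u,v$ and
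$\zeta$ is uniform on the unit circle. The measure determines its pair of
poles. To see this, suppose that a M\"obius map $g$ preserves the uniform
measure on the unit circle. After composing with $1/z$, we may assume
that it preserves the unit disc. The mean value property then gives
$g(0)=0$, so $g$ is a rotation.

\subsection{Two inequalities for weighted graphs}

For $0\le a\le b\le c$, define
\[
R(a,b,c)\coloneq ab-\tfrac14(a+b-c)_+^2,
\]
and extend $R$ symmetrically. Let $G$ be a geometric graph with edge
weights $w_e\ge0$. For a flat $U$, let $w(U)$ be the total weight of the
edges $e$ with $\ell_e\subset U$. Put
\begin{equation}\label{eq:WHF}
W\coloneq\sum_e w_e,\qquad
H\coloneq\sum_{\text{lines }\ell}w(\ell)^2,\qquad
F\coloneq8\sum_{\text{triangles }efg}R(w_e,w_f,w_g).
\end{equation}

\begin{lemma}[Graph inequalities]\label{lem:graph}
The following hold.
\begin{enumerate}
\item[(i)] If $w(U)\le\rho\rank(U)$ for every flat $U$, then
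$F+2H\le4\rho W$.
\item[(ii)] For every integer $r\ge3$, we have $F-(r-3)H\le2W^2/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a vector $y_v$ for each vertex. Let $\nu_e$ be the circle measure
that these vectors define on $\ell_e$, and put
$\nu\coloneq\sum_e w_e\nu_e$. We first show that
\begin{equation}\label{eq:graphenergy}
\tr S(\nu)^2\ge\frac H2+\frac F4.
\end{equation}
Expand the left side as a sum of nonnegative terms over ordered pairs of
edges. By \eqref{eq:local}, the pairs spanning a common line contribute at
least $H/2$.

For three collinear points with weights $a_1\le a_2\le a_3$, we have
\begin{equation}\label{eq:weighted}
\sum_{i\ne j}a_ia_j\,c(x_i,x_j)\ge2R(a_1,a_2,a_3).
\end{equation}
When $a_3\le a_1+a_2$ this is \eqref{eq:local}, and otherwise we may
decrease $a_3$ to $a_1+a_2$. Given a triangle with vertices $u,v,z$,
choose $\zeta,\zeta'$ independently and uniformly on the unit circle. The
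points
\[
[y_u-\zeta y_v],\qquad[y_v-\zeta'y_z],\qquad[y_u-\zeta\zeta'y_z]
\]
are collinear and pairwise independent, and their laws are the three edge
measures. Averaging \eqref{eq:weighted} shows that the pairs of distinct
edges in this triangle contribute at least $2R$. Two edges belong to at
most one triangle, so \eqref{eq:graphenergy} follows.

For (i), note that $\nu(U)=w(U)$ for every flat. By
Lemma~\ref{lem:frame}(ii), we may change coordinates so that
$\tr S(\nu)^2\le\rho'W$. Apply \eqref{eq:graphenergy} and let
$\rho'\downarrow\rho$.

For (ii), put $s\coloneq\sum_e w_e^2\le H$. Realize the same abstract graph
with orthogonal vectors $y_v$, of squared lengths $\exp(b_v)$. Then
$S(\nu)$ is diagonal, with entries
\[
\rho_v=\sum_u w_{uv}\theta_{uv},\qquad
\theta_{uv}\coloneq\frac{\exp(b_v)}{\exp(b_u)+\exp(b_v)},
\]
and \eqref{eq:graphenergy} gives
\begin{equation}\label{eq:loads}
F+2s\le4\sum_v\rho_v^2.
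\end{equation}
For $\eta>0$, choose $b$ to minimize
\[
\sum_{uv\in E(G)}w_{uv}\log\bigl(\exp(b_u)+\exp(b_v)\bigr)
+\frac\eta2\sum_v b_v^2.
\]
Then $\rho_v=-\eta b_v$. Let $\eta\downarrow0$ along a sequence for which
all $\theta_{uv}$ converge. In the limit, \eqref{eq:loads} still holds,
and $\theta_{uv}=0$ whenever $\rho_v>\rho_u$. Consequently, the edges
inside the level set $Y_t\coloneq\{v:\rho_v>t\}$ have total weight
$\sum_{v\in Y_t}\rho_v$. This is the usual decomposition of a graph by
density; compare~\cite{Fujishige}.

For $0<t<\max_v\rho_v$, put $j_t\coloneq|Y_t|$. The weight inside $Y_t$ is
positive, so $j_t\ge2$. For two such parameters, write
$m\coloneq\min\{j_t,j_{t'}\}$ and $M\coloneq\max\{j_t,j_{t'}\}$. With all
integrals taken over this range,
\[
\sum_v\rho_v^2=\iint m,\qquad W^2=\iint mM\ge\iint m^2.
\]
Define a vector indexed by pairs of vertices by
$\xi\coloneq\int\frac2{j_t-1}\mathbf 1_{\binom{Y_t}2}\,dt$. The weight
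inside $Y_t$ is $\int m\,dt'$, and hence
\[
s\ge2\langle\xi,w\rangle-\|\xi\|^2
=\iint\left(\frac{2m}{m-1}+\frac{2m}{M-1}\right)-\iint\frac{2m}{M-1}
=\iint\frac{2m}{m-1}.
\]
Finally,
\[
4m\le\frac2r\,m^2+(r-1)\frac{2m}{m-1},
\]
since this rearranges to $(m-r)(m-r-1)\ge0$. Integrating and using
\eqref{eq:loads} gives $F+2s\le2W^2/r+(r-1)s$. Since $s\le H$, this
proves (ii).
\end{proof}

\subsection{Collinear triples on a triangle}

The difference between the real and complex constants comes from the
following count. Its real case is a variant of Pollard's
inequality~\cite{Pollard}.

\begin{lemma}\label{lem:triangle}
Take sets of sizes $a\le b\le c$ on the three sides of a triangle,
avoiding its vertices. The number of collinear triples with one point in
each set is at most $\frac43R(a,b,c)$. If the vertices and all the points
are real, it is at most $R(a,b,c)+a$.
\end{lemma}

\begin{proof}
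There are at most $ab$ triples, and $R\ge ab-a^2/4\ge3ab/4$.

In the real case, choose coordinates on the sides in which collinearity
reads $\alpha\beta=\gamma$, with $\alpha,\beta,\gamma\in\R^*$. List the
two smaller sets as $\alpha_1,\dots,\alpha_a$ and
$\beta_1,\dots,\beta_b$, in order of nondecreasing absolute value.
Partition the index grid into $a$ hooks, the $i$th being
\[
(i,1),\dots,(i,b-i+1),\ (i+1,b-i+1),\dots,(a,b-i+1).
\]
Along a hook, $|\alpha\beta|$ is nondecreasing, and the products are
distinct on each of the two arms. A repeated product must therefore be
the negative of the product at the corner. Hence the $i$th hook contains
at most $\min\{a+b-2i+1,c+1\}$ solutions. The total is at most
\[
a+\int_0^a\min\{a+b-2t,c\}\,dt=a+R(a,b,c).\qedhere
\]
\end{proof}

\section{Pairwise independent collinear points}\label{sec:nets}

We say that a probability measure on $\PP^d$ has
\begin{itemize}
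\item \emph{type 1} if it is supported on a line and has no atoms;
\item \emph{type 2} if it is supported on a plane and vanishes on every line;
\item \emph{type 3} if it vanishes on every plane.
\end{itemize}
Let $X_1,\dots,X_k$ be pairwise independent random points that are almost
surely collinear. Suppose that each law $\mu_i$ has one of these types,
so that the points are almost surely distinct. The following comparison
will be used twice. If the average of the $\mu_i$ has frame operator
$I_q/q$ in $\C^q$, then
\begin{equation}\label{eq:compare}
\frac{k^2}2-k\le\E\sum_{i\ne j}c(X_i,X_j)
=\frac{k^2}q-\sum_i\tr S(\mu_i)^2\le\frac{k^2-k}q.
\end{equation}
The first inequality is \eqref{eq:local}. Equality in the last requires
$S(\mu_i)=I_q/q$ for every $i$.

\subsection{Three points}

\begin{lemma}[Collinear random triples]\label{lem:three}
If $k=3$, then one of the following holds.
\begin{enumerate}
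\item[(a)] All three laws are supported on one line.
\item[(b)] The laws are circle measures on the three sides of a triangle,
and the poles of each are the two vertices on its side.
\item[(c)] All three laws are supported on one plane, and at most one has
type 1.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost every $x$, conditioning on $X_3=x$ leaves the laws of $X_1$ and
$X_2$ unchanged.

Suppose first that $\mu_1$ has type 1, on a line $\ell_1$. If $\mu_2$ is
supported on $\ell_1$, then (a) holds. Otherwise, for almost every $x$,
the support of $\mu_2$ lies in the span of $\ell_1$ and $x$. This span is
then a plane independent of $x$, and it supports all three laws. Thus (c)
holds unless a second law has type 1.

Say that $\mu_2$ has type 1, on a line $\ell_2\ne\ell_1$ meeting $\ell_1$
at $o$. Identify each $\ell_i\setminus\{o\}$ with $\C$. Almost every $x$
lies on neither line, and projection from $x$ is an affine bijection
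$g_x$ that takes $\mu_1$ to $\mu_2$. The map $g_x$ determines $x$, so the
stabilizer $\Gamma$ of $\mu_1$ in the affine group is infinite. It is also
closed. Since $\mu_1$ is a probability measure without atoms, $\Gamma$
contains no nontrivial translation and no map whose multiplier has
modulus different from one. Commutators are translations, so $\Gamma$ is
abelian. It is therefore the full group of rotations about a point $z_1$.

The maps $g_x$ lie in one coset of $\Gamma$, and so send $z_1$ to a common
point $z_2$. Hence $\mu_3$ is supported on the line $z_1z_2$. Moreover,
the multipliers of the $g_x$ have a common modulus, so $\mu_3$ is
supported on one circle with poles $z_1,z_2$. Now apply the same argument
to the other two pairs of indices. Each law is supported on a circle with
poles at the vertices of its side, and is invariant under the rotations
about those poles. This is (b).

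It remains to consider the case in which no law has type 1. Suppose, for
a contradiction, that no plane supports all three. A random linear map to
$\C^4$ almost surely preserves the independence of any fixed set of at
most four vectors. By Fubini's theorem, some such map preserves the types
of the laws and the fact that they are not coplanar. We may thus assume
that $d=3$. The average law vanishes on lines and gives each plane mass
at most $2/3$. By Lemma~\ref{lem:frame}(i), we may assume that its frame
operator is $I_4/4$.

Both ends of \eqref{eq:compare} now equal $3/2$. Thus every $\mu_i$ spans
$\PP^3$, and has type 3. Also, equality holds almost surely in
\eqref{eq:local}, which gives $c(X_i,X_j)+c(X_i,X_l)=1/2$ for distinct
$i,j,l$. Therefore $c(X_i,X_j)=1/4$ for all $i\ne j$. We can choose unit
representatives with
\[
u_1=\tfrac12u_2+\tfrac{\sqrt3}2v,\qquad
u_3=\tfrac12u_2+\tfrac{\sqrt3}2\zeta v,
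\]
where $v\perp u_2$ and $|\zeta|=1$. The condition $c(X_1,X_3)=1/4$ forces
$\zeta=-1$. So $X_3$ is the image of $X_1$ under the reflection
$2u_2u_2^*-I_4$. By continuity, the reflection associated with any
$x\in\supp\mu_2$ takes $\supp\mu_1$ to $\supp\mu_3$. Moreover, $c=1/4$
between either of these supports and $\supp\mu_2$.

Choose distinct nonorthogonal points of $\supp\mu_2$. In suitable
orthonormal coordinates they are $[e_1]$ and $[ae_1+be_2]$, with $a,b>0$
and $a^2+b^2=1$. Every unit vector $y$ representing a point of
$\supp\mu_1$ then satisfies
\[
|y_1|=|ay_1+by_2|=|ay_1-by_2|=\tfrac12,
\]
where the last expression comes from reflecting in $e_1$. These equations
imply $y_2=\pm iy_1$. Thus $\mu_1$ is supported on two planes, which is
impossible for a measure of type 3.
\end{proof}

\subsection{Four or more points}

\begin{lemma}\label{lem:four}
Suppose that $k\ge4$, that all the laws are supported on one plane, and
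that at most one has type 1. Then $k=4$ and all four have type 2.
\end{lemma}

\begin{proof}
The average law has no atoms and gives each line mass at most $1/k$.
Lemma~\ref{lem:frame}(i) lets us apply \eqref{eq:compare} with $q=3$,
which gives $k\le4$. For $k=4$ equality holds, so every law spans the
plane.
\end{proof}

\section{Galois conjugates and the structure theorem}\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure}.

\subsection{Determinants of bounded height}

For points $x_0,\dots,x_j\in\PP^d$ with unit representatives $u_i$, put
\[
\lambda(x_0,\dots,x_j)\coloneq-\log\|u_0\wedge\dots\wedge u_j\|
\in[0,\infty].
\]
This is a continuous function, and it is finite exactly on linearly
independent tuples. We use the following form of Liouville's inequality.

\begin{lemma}\label{lem:liouville}
Let $p_0,\dots,p_j$ be linearly independent points of height at most $h$,
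defined over a number field $\mathbb F$. Then
\[
\frac1{[\mathbb F:\Q]}\sum_{\sigma:\mathbb F\to\C}
\lambda(\sigma p_0,\dots,\sigma p_j)
\le(j+1)\left(h+\tfrac12\log(d+1)\right).
\]
\end{lemma}

\begin{proof}
Choose coordinate vectors $a_0,\dots,a_j$ over $\mathbb F$, and a nonzero
maximal minor $\Delta$ of their matrix. Write $\|\cdot\|_v$ for the
maximum norm at a place $v$. At each finite place,
$0\le\sum_i\log\|a_i\|_v-\log|\Delta|_v$. At an infinite place, the
corresponding value of $\lambda$ is at most
\[
\sum_i\log\|a_i\|_v-\log|\Delta|_v+\frac{j+1}2\log(d+1).
\]
Sum over all places with the weights defining the height. The terms
involving $\Delta$ cancel by the product formula.
\end{proof}

\subsection{The limit configuration}

Suppose that Theorem~\ref{thm:structure} fails for some $d,h,\varepsilon$.
For each $m$, let $P_m$ be a counterexample with $K=m$, and put
$n_m\coloneq|P_m|$. Let $\mathbb F_m$ be a number field over which its
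points are defined, and let $\Sigma_m$ be the set of embeddings of
$\mathbb F_m$ in $\C$.

The complex Szemer\'edi--Trotter theorem~\cite{Toth,Zahl}, applied after a
generic projection, says that $n$ points have $O(n^2/j^3+n/j)$ lines with
at least $j\ge2$ points. Summing dyadically, we can fix an integer $K_0$
such that at most $\varepsilon n_m^2/3$ ordered pairs lie on lines with
more than $K_0$ and fewer than $n_m/K_0$ points. Call a line \emph{short}
if it has at most $K_0$ points.

Fix a nonprincipal ultrafilter. Let $\Omega$, $\Sigma$, and $\mathbb K$ be
the ultraproducts of the $P_m$, $\Sigma_m$, and $\mathbb F_m$, so that
$\Omega\subset\PP^d(\mathbb K)$. Normalized counting measure induces Loeb
measures $\mu$ on $\Omega$ and $d\sigma$ on $\Sigma$, and likewise on their
finite products. We use two standard facts about these measures; see
\cite{ElekSzegedy}. Every measurable set differs from an internal set by
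a null set. The Loeb measure on a product extends the product measure and
satisfies Fubini's theorem.

For $k=3,4,5$, consider the ordered $k$-tuples of distinct points on a
common short line. Let $\tau_k$ be the Loeb measure on $\Omega^k$ obtained
by giving each such tuple mass $n_m^{-2}$. It is symmetric. Its marginals
on one or two coordinates are at most $K_0^{k-2}$ times the corresponding
Loeb probability measures.

Call a line of $\PP^d(\mathbb K)$ \emph{heavy} if it has positive
$\mu$-measure. There are countably many heavy lines; let $\Omega_1$ be the
set of points of $\Omega$ on them. Call a plane \emph{heavy} if it meets
$\Omega\setminus\Omega_1$ in positive measure. Two planes share a null
subset of $\Omega\setminus\Omega_1$, so there are countably many heavy
planes. Let $\Omega_2$ be the set of points of $\Omega\setminus\Omega_1$
on them, and let $\Omega_3$ be the rest of $\Omega$. Almost every
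$p\in\Omega_1$ lies on a unique heavy line $\ell(p)$, and almost every
$p\in\Omega_2$ lies on a unique heavy plane $\Pi(p)$.

Each flat of dimension less than $j$ meets $\Omega_j$ in a null set. By
Fubini's theorem,
\begin{equation}\label{eq:independent}
\text{almost every $(j+1)$-tuple from $\Omega_j$ is linearly independent}
\qquad(j=1,2,3).
\end{equation}

Each $\sigma=(\sigma_m)\in\Sigma$ defines a map
\[
\phi_\sigma:\PP^d(\mathbb K)\to\PP^d,\qquad
\phi_\sigma(p)\coloneq\lim\sigma_m(p_m),
\]
where the limit is along the ultrafilter. It preserves linear dependence,
and it is jointly measurable on $\Sigma\times\Omega$.

\subsection{Regular classes}

We construct a countably generated $\sigma$-algebra $\cZ$ on $\Omega$.
Start with a countable algebra $\cA_0$ that contains the sets $\Omega_j$
and the traces of all heavy lines and planes. Given $\cA_i$, consider
$k\in\{3,4,5\}$ and $Z_3,\dots,Z_k\in\cA_i$. The measure
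\[
B\longmapsto\tau_k(B\times Z_3\times\dots\times Z_k)
\]
on the product $\sigma$-algebra of $\Omega^2$ has a bounded density with
respect to $\mu\otimes\mu$. This density is measurable with respect to a
product $\sigma$-algebra generated by countably many measurable subsets
of $\Omega$. Adjoin these sets, for all choices of $k$ and
$Z_3,\dots,Z_k$, to obtain a countable algebra $\cA_{i+1}$. Let $\cZ$ be
generated by $\bigcup_i\cA_i$.

All of the densities are $\cZ\otimes\cZ$-measurable. Hence, for bounded
measurable $f,g$ and $Z_1,\dots,Z_k\in\bigcup_i\cA_i$,
\begin{equation}\label{eq:regular}
\int_{Z_1\times\dots\times Z_k}f(p_1)g(p_2)\,d\tau_k
=\int_{Z_1\times\dots\times Z_k}
\E(f\mid\cZ)(p_1)\,\E(g\mid\cZ)(p_2)\,d\tau_k.
\end{equation}

For $\sigma\in\Sigma$, let $\mu_p^\sigma$ be the conditional law of
$\phi_\sigma$ given $\cZ$, evaluated at $p\in\Omega$. If $\tau_k\ne0$,
normalize it to a probability measure, and take the conditional law of
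$(\phi_\sigma(p_1),\dots,\phi_\sigma(p_k))$ given $\cZ^{\otimes k}$. Apply
\eqref{eq:regular} to a countable dense family of continuous functions
composed with $\phi_\sigma$, and use symmetry. We obtain the following
statement, for every $\sigma$.
\begin{equation}\label{eq:coupling}
\begin{minipage}{0.85\textwidth}
For $\tau_k$-almost every $(p_1,\dots,p_k)$, the measures
$\mu_{p_1}^\sigma,\dots,\mu_{p_k}^\sigma$ are the laws of pairwise
independent, almost surely collinear random points.
\end{minipage}
\end{equation}

\subsection{Choosing the conjugate}

Let $\mathcal S\subset\PP^d(\mathbb K)$ be a countable set consisting of
points of $\Omega$ that span each heavy line and plane, together with the
intersection points of all pairs of distinct coplanar heavy lines. By
Cramer's rule, every point of $\mathcal S$ is represented by a sequence of
bounded height.

\begin{lemma}[A nondegenerate conjugate]\label{lem:conjugate}
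There is $\sigma\in\Sigma$ such that $\phi_\sigma$ preserves the rank of
every finite subset of $\mathcal S$, and $\mu_p^\sigma$ has type $j$ for
almost every $p\in\Omega_j$, for $j=1,2,3$.
\end{lemma}

\begin{proof}
Truncating $\lambda$ and using monotone convergence, we see that
Lemma~\ref{lem:liouville} passes to the limit. Thus
$\int\lambda(\phi_\sigma p_0,\dots,\phi_\sigma p_j)\,d\sigma$ is finite for
each independent tuple from $\mathcal S$. This gives the first property
for almost every $\sigma$. Each heavy line or plane $U$ is then sent into
a flat $U^\sigma$ of the same dimension.

For a probability measure $\nu$, put
$\cE_j(\nu)\coloneq\int\lambda\,d\nu^{\otimes(j+1)}$. This functional is
lower semicontinuous under weak convergence. If it is finite, then $\nu$
vanishes on every flat of dimension less than $j$. For a set
$Z\subset\Omega_j$ of positive measure, let $\mu_Z^\sigma$ be the law of
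$\phi_\sigma$ on $Z$. By \eqref{eq:independent},
Lemma~\ref{lem:liouville}, and Fubini's theorem,
\[
\int_\Sigma\cE_j(\mu_Z^\sigma)\,d\sigma\le C_0\coloneq4h+2\log(d+1).
\]
The constant does not depend on $Z$. This is where the height bound is
essential.

Choose increasing finite partitions $\cZ_i$ that generate $\cZ$ and refine
$\{\Omega_1,\Omega_2,\Omega_3\}$. Let $Z_i(p)$ be the part containing $p$,
let $j(p)$ be the index with $p\in\Omega_{j(p)}$, and put
\[
\Psi_i(\sigma)\coloneq\int_\Omega
\cE_{j(p)}\bigl(\mu_{Z_i(p)}^\sigma\bigr)\,d\mu(p).
\]
Then $\int\Psi_i\,d\sigma\le C_0$. By Fatou's lemma, we can choose $\sigma$
with the first property and with $\liminf_i\Psi_i(\sigma)<\infty$.

By martingale convergence, $\mu_{Z_i(p)}^\sigma$ converges weakly to
$\mu_p^\sigma$ for almost every $p$. Lower semicontinuity and a second use
of Fatou's lemma show that $\cE_{j(p)}(\mu_p^\sigma)$ is finite almost
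everywhere. Finally, the heavy flats belong to $\cZ$. So $\mu_p^\sigma$ is
supported on $\ell(p)^\sigma$ for almost every $p\in\Omega_1$, and on
$\Pi(p)^\sigma$ for almost every $p\in\Omega_2$.
\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Fix $\sigma$ as in Lemma~\ref{lem:conjugate}. Since ranks in $\mathcal S$
are preserved, the flats $U^\sigma$ have the same equalities and
containments as the heavy flats $U$. Also, three lines $\ell^\sigma$ form a
triangle exactly when the three heavy lines do.

Assign to almost every $p\in\Omega_1$ a pair $e(p)$ of distinct points of
$\mathcal S\cap\ell(p)$, as follows. If $\mu_p^\sigma$ is a circle measure
whose poles are the images of such a pair, use that pair; it is unique.
Otherwise, use a pair fixed in advance on $\ell(p)$. The function $e(p)$
is measurable and takes countably many values.

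We claim that for $k=3,4,5$, almost every tuple under $\tau_k$ has one of
these forms, up to order:
\begin{itemize}
\item $k=3$, all points are in $\Omega_1$, and the pairs $e(p_i)$ are the
edges of a triangle;
\item $k\in\{3,4\}$, all points are in $\Omega_2$, and the planes
$\Pi(p_i)$ agree;
\item $k=3$, with $p_1,p_2\in\Omega_2$, $p_3\in\Omega_1$, and
$\ell(p_3)\subset\Pi(p_1)=\Pi(p_2)$.
\end{itemize}
Apply Lemma~\ref{lem:three} to every three of the random points given by
\eqref{eq:coupling}. Two of the $p_i$ cannot lie on the same heavy line,
because the line they span is short. This excludes case (a).

If two of the points, say $p_1$ and $p_2$, are in $\Omega_1$, then every
triple containing them falls under case (b). The pairs $e(p_1)$ and
$e(p_2)$ determine the third side of the triangle. All remaining points
lie on that side, so $k=3$ and we have the first form. Otherwise every
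triple falls under case (c), and all $k$ laws are supported on one plane.
Lemma~\ref{lem:four} then leaves only the second and third forms. This
proves the claim.

Let $\eta>0$. Choose finitely many of the classes
\[
\{p\in\Omega_1:e(p)=e\},\qquad\{p\in\Omega_2:\Pi(p)=\Pi\}
\]
that together cover all but measure $\eta$ of $\Omega_1\cup\Omega_2$.
After changes on null sets, they become disjoint internal sets, contained
in $\ell_e\setminus e$ or in $\Pi$, respectively. The chosen pairs $e$ are
the edges of a geometric graph.

The tuples that do not have one of the three forms with respect to these
internal classes have $\tau_k$-measure at most $kK_0^{k-2}\eta$. Every
short nonordinary line that fails conditions 3, 4, and 5 of the theorem
contains such a tuple, and it carries at most $K_0^2$ ordered pairs. These
lines therefore account for a proportion at most $15K_0^5\eta$ of all
pairs. The lines with at least $n_m/K_0$ points are finite in number and
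heavy. The pairs on them that fail condition 2 have measure at most
$2\eta$.

Choose $\eta$ with $(15K_0^5+2)\eta<\varepsilon/3$, and recall the choice
of $K_0$. The exceptional pairs then have measure less than
$\varepsilon$. By \L o\'s's theorem, there are arbitrarily large $m$ for
which $P_m$ has the required structure, with a number of classes
independent of $m$. This contradicts the choice of $P_m$.
\end{proof}

\section{Ordinary lines, average lines and incidences}\label{sec:counts}

It suffices to prove each theorem along a subsequence of an arbitrary
sequence of admissible sets with $n\to\infty$. Apply
Theorem~\ref{thm:structure} with $\varepsilon\to0$ so slowly that
$K^2=o(n)$. Put $w_e\coloneq|P_e|/n$, and define $W,H,F$ by
\eqref{eq:WHF}. Also put
\[
X\coloneq1-W,\qquad x_\Pi\coloneq|P_\Pi|/n,\qquad y_\Pi\coloneq w(\Pi).
\]
Thus $\sum_\Pi x_\Pi\le X$ and $x_\Pi+y_\Pi\le M_2(P)/n$.

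We count ordered pairs and divide by $n^2$. Let $\omega$ count the pairs
on ordinary lines, and let $T$ count those satisfying condition 3. Let
$\alpha_\Pi$ and $\beta_\Pi$ count the pairs satisfying condition 4 for
$\Pi$, on lines of three and four points respectively. Let $\gamma_\Pi$
count those satisfying condition 5 for $\Pi$. Write
$\alpha,\beta,\gamma$ for the sums over $\Pi$. Counting the pairs inside
$P_\Pi$, and those from $P_\Pi$ to the edge classes, gives
\begin{equation}\label{eq:planes}
\alpha_\Pi+\beta_\Pi+\tfrac13\gamma_\Pi\le x_\Pi^2,
\qquad\tfrac13\gamma_\Pi\le x_\Pi y_\Pi.
\end{equation}

Pass to a subsequence on which
$W,H,F,\omega,T,\alpha,\beta,\gamma$ converge, and use the same letters for
their limits. Inequalities for individual planes are summed before taking
the limit. The lines $\ell_e$ have $o(n^2)$ incidences, so
\begin{align}
1&=\omega+H+T+\alpha+\beta+\gamma,\label{eq:pairs}\\
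\lim V(P)/n^2&=\tfrac12\omega+\tfrac16(T+\alpha+\gamma)+\tfrac1{12}\beta,
\label{eq:V}\\
\lim I(P)/n^2&=\omega+\tfrac12(T+\alpha+\gamma)+\tfrac13\beta.\label{eq:I}
\end{align}
Lemma~\ref{lem:triangle} gives
\begin{equation}\label{eq:TF}
T\le F,\qquad\text{and}\qquad T\le\tfrac34F\ \text{ if $P$ is real}.
\end{equation}
For the real bound, note that a triangle has real vertices if each of its
three classes has at least two points. Any other triangle has at most $n$
triples, and there are at most $K^2$ triangles.

\subsection{Complex point sets}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{eq:hyp}, Lemma~\ref{lem:graph} applies with $\rho=1/r$. Since
$W\le1$,
\begin{equation}\label{eq:two}
F+2H\le\frac{4W}r,\qquad F-(r-3)H\le\frac{2W}r.
\end{equation}
Adding the inequalities in \eqref{eq:planes} and using
$x_\Pi+y_\Pi\le2/r$ gives
\begin{equation}\label{eq:diffuse}
\alpha+\beta+\tfrac23\gamma\le\frac{2X}r.
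\end{equation}

Multiply the first inequality of \eqref{eq:two} by $r-2$ and add the
second. This yields $(r-1)(F+H)\le(4r-6)W/r$. By \eqref{eq:pairs},
\eqref{eq:TF}, and \eqref{eq:diffuse},
\[
1-\omega\le\frac{4r-6}{r(r-1)}W+\frac3rX\le\frac{4r-6}{r(r-1)}.
\]
Consequently,
\[
\frac\omega2\ge\frac{(r-2)(r-3)}{2r(r-1)}
=\frac{d-3}{2(d+1)}+\frac1{d(d+1)},
\]
which is the bound on ordinary lines.

For the average, put $f\coloneq4/(3r-5)=4/(3d-2)$. Eliminating $\omega$
from \eqref{eq:V} and \eqref{eq:I} gives
\[
\lim\frac{I(P)-(2+f)V(P)}{n^2}
=\frac f2\left(H+\frac{r+1}4(T+\alpha+\gamma)+\frac{3r+5}{12}\beta-1\right).
\]
By \eqref{eq:two},
\[
H+\frac{r+1}4F=\frac{r-1}4(F+2H)+\frac12\bigl(F-(r-3)H\bigr)\le W.
\]
Since $(r+1)/4\le r/3$ and $(3r+5)/12\le r/2$, \eqref{eq:diffuse} gives
\[
\frac{r+1}4(\alpha+\gamma)+\frac{3r+5}{12}\beta
\le\frac r2\left(\alpha+\beta+\frac23\gamma\right)\le X.
\]
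The limit above is therefore nonpositive. We already know that $V(P)$ is
at least a positive multiple of $n^2$, so $\overline s(P)\le2+f+o(1)$.
\end{proof}

\subsection{Real point sets in three dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The complex bound is the case $d=3$ of Theorem~\ref{thm:all}. Suppose that
$P$ is real, and put $D\coloneq\alpha+\beta+\gamma$. We must show that
\[
N\coloneq T+H+D\le\tfrac23.
\]
Counting pairs in the edge classes gives $T+H\le W^2$. From
\eqref{eq:planes} and \eqref{eq:diffuse}, we have
\[
D\le\tfrac34X,\qquad D\le3X^2,\qquad D\le\left(\tfrac12+W\right)X.
\]
The last bound uses
$\alpha_\Pi+\beta_\Pi+\gamma_\Pi\le x_\Pi(x_\Pi+2y_\Pi)$.

If $W\le1/4$, then $N\le W^2+(1/2+W)(1-W)=(1+W)/2\le5/8$. If
$1/4\le W\le1/2$, then $N\le W^2+\frac34(1-W)\le5/8$. We may therefore
assume that $W\ge1/2$.

Lemma~\ref{lem:graph} gives $F+2H\le W$ and $F-H\le W^2/2$. If $H\ge1/6$,
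then by \eqref{eq:TF},
\[
N\le\tfrac34(F+2H)-\tfrac12H+\tfrac34X\le\tfrac34-\tfrac1{12}=\tfrac23.
\]
Suppose that $H<1/6$. We use the bound
\begin{equation}\label{eq:realgraph}
T+H\le\tfrac34F+H=\tfrac7{12}(F+2H)+\tfrac16(F-H)
\le\tfrac7{12}(F+2H)+\tfrac1{12}W^2.
\end{equation}
If $W\ge7/9$, then \eqref{eq:realgraph} is at most $2W/3$, while
$D\le3X^2\le2X/3$. Hence $N\le2/3$.

Finally, let $1/2\le W\le7/9$. For large $n$, every line has weight less
than $5/12$, since $(5/12)^2>1/6$. Every plane has weight at most $1/2$,
and the whole space has weight less than $5/6$. Thus
Lemma~\ref{lem:graph}(i) applies with $\rho=5/24$, and gives
$F+2H\le5W/6$. By \eqref{eq:realgraph},
\[
T+H\le\left(\tfrac{35}{72}+\tfrac7{108}\right)W\le\tfrac7{12}W.
\]
Hence $N\le\frac7{12}W+\frac34(1-W)\le\frac23$, as required.
\end{proof}

\subsection{The real plane and de Zeeuw's conjecture}

We use Melchior's inequality~\cite{Melchior}. For a noncollinear real
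planar set with $t_k$ lines of exactly $k$ points, it states that
$t_2\ge3+\sum_{k\ge4}(k-3)t_k$. In particular, $V(P)\ge I(P)/3$ and
$\omega\ge\beta/6$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
It is enough to prove the bound on $I(P)$. By \eqref{eq:pairs} and
\eqref{eq:I}, its normalized limit is $(1-H+\omega)/2-\beta/6$. Our goal is
therefore
\begin{equation}\label{eq:goal}
\omega\ge H-\tfrac14+\tfrac13\beta.
\end{equation}

Let $\omega_1$ count the ordinary pairs with both points in edge classes,
and let $\omega_2$ count those with exactly one point in an edge class.
We take a further subsequence so that both converge. The structure theorem
and \eqref{eq:planes} give
\[
\omega_1=W^2-H-T,\qquad
\omega_2=2WX-\tfrac23\gamma\ge2X(W-X)+2\beta.
\]

Suppose that $W\ge3/4$. Every line has weight at most $1/2$, so
$H\le1/2$. Lemma~\ref{lem:graph}(i), with $\rho=\max\{W/3,1/4\}$, gives
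$F+2H\le4W^2/3$ in the limit. By \eqref{eq:TF}, we have
$T\le W^2-3H/2$, so $\omega_1\ge H/2\ge H-1/4$. Since
$\omega_2\ge2\beta$, this proves \eqref{eq:goal}.

Next suppose that $W=1/2+y$, where $0\le y\le1/4$. The bound on line
weights gives $H\le1/4+y^2$, while
\[
\omega_2\ge4y\left(\tfrac12-y\right)+2\beta\ge y^2+2\beta.
\]
Again \eqref{eq:goal} follows.

Finally, suppose that $W=1/2-y$, where $0\le y\le1/2$. Then
$H-1/4\le W^2-1/4=-y(1-y)$. We have both $\omega\ge\beta/6$ and
$\omega\ge2\beta-2y-4y^2$. Averaging these with weights $10/11$ and
$1/11$ gives
\[
\omega\ge\frac\beta3-\frac{2y+4y^2}{11}\ge\frac\beta3-y(1-y),
\]
which proves \eqref{eq:goal} in the last case.
\end{proof}

\section{Constructions and sharpness}\label{sec:sharpness}

\subsection{Extremal sets of bounded height}

The jointless cyclic Dowling configuration~\cite{Dowling} is
\[
Q'_r(t)=\{[e_i-\zeta e_j]:1\le i<j\le r,\ \zeta^t=1\}.
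\]
It has height zero and $n=t\binom r2$ points. For $r\ge4$ and $t\ge3$, a
plane contains at most $3t\le2n/r$ of them. Kroeker and
Lund~\cite[Section~4]{KL} verify the other condition in \eqref{eq:hyp} and
compute that
\[
t_2=\left(\frac{d-3}{2(d+1)}+\frac1{d(d+1)}\right)n^2,
\qquad\lim_{t\to\infty}\overline s=2+\frac4{3d-2}.
\]
Thus Theorem~\ref{thm:all} and the complex part of
Theorem~\ref{thm:three} are sharp.

For the real part, take an integer $q\ge2$ and the set
\[
\{[e_i-2^{a/q}e_j]:1\le i<j\le4,\ a\in\Z,\ |a|\le q\}.
\]
It has height at most $\log2$. A coordinate plane contains exactly half of
its points. Any other plane contains at most one coordinate line, and so
at most $(2q+1)+5\le n/2$ points. The collinear triples are the same as in
the construction of~\cite[Section~6.4]{KL}, which uses the ratio $2$ in
place of $2^{1/q}$. Hence $t_2=n^2/6-3$.

B\"or\"oczky's example consists of the vertices of a regular $m$-gon and
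the $m$ directions of its chords. The coordinates are sines and cosines of
rational multiples of $\pi$, so the height is bounded by an absolute
constant. It has $I=(3/8+o(1))n^2$ and $V=(1/8+o(1))n^2$; see
\cite[Construction~1.4]{dZLanger}. Thus Theorem~\ref{thm:plane} is sharp.

\subsection{Rational points of growing height}

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
Let $P$ consist of the points represented by primitive vectors of $\Z^4$
of length at most $N$. Then $n=\Theta(N^4)$, and each plane contains
$O(N^3)$ points. Let $p$ be a uniformly random primitive vector in this
ball. By M\"obius inversion, $p/N$ and $p\bmod6$ are asymptotically
independent. The first is asymptotically uniform on the unit ball, and
the second on the classes that are nonzero modulo both $2$ and $3$.

If $p,q$ span an ordinary line, then
\[
\|p\pm q\|>N,\qquad p\not\equiv q\pmod2,\qquad p\not\equiv\pm q\pmod3.
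\]
Otherwise one of $p\pm q$, $(p+q)/2$, and $(p\pm q)/3$ would supply a
third point. The congruence conditions hold with limiting probability
$\frac{14}{15}\cdot\frac{39}{40}$.

For two independent uniform points $u,v$ of the unit ball in $\R^4$, put
$a=\|u\|^2$, $b=\|v\|^2$, and $c=\langle u,v\rangle$. Their joint density
is $(8/\pi)(ab-c^2)^{1/2}$, on the region $0\le a,b\le1$, $c^2\le ab$. The
condition $\|u\pm v\|>1$ reads $|c|<(a+b-1)/2$. Its probability is at most
\[
\frac8\pi\int_0^1\!\!\int_0^1\sqrt{ab}\,(a+b-1)_+\,da\,db
=\frac8\pi\left(\frac4{45}+\frac\pi{96}\right)<0.31.
\]
Here $4/45$ is the integral without the positive part, and $\pi/96$ is the
integral of $\sqrt{ab}\,(1-a-b)$ over $a+b\le1$. Therefore
\[
\limsup_{N\to\infty}\frac{t_2(P)}{n^2}
\le\frac12\cdot\frac{14}{15}\cdot\frac{39}{40}\cdot0.31<\frac17.\qedhere
\]
\end{proof}

These sets have height about $\frac14\log n$. So the height hypothesis in
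Theorem~\ref{thm:structure} cannot be replaced by a bound of that order.
We do not know whether the complex constant $1/12$ holds for all sets.

\subsection{The limit of the method in the plane}

The number four in Lemma~\ref{lem:four} cannot be lowered. Choose a
uniformly random line in $\PP^2$, and identify it with the unit sphere in
$\R^3$ in a uniformly random orthonormal frame. Choose $(x^2,y^2,z^2)$
uniformly from the standard simplex, and take the four points
\[
(x,y,z),\quad(x,-y,-z),\quad(-x,y,-z),\quad(-x,-y,z).
\]
Each correlation $c(X_i,X_j)$ is one of $x^2,y^2,z^2$, and has density
$2(1-t)$ on $[0,1]$. This is also its density for two independent uniform
points of $\PP^2$. By unitary invariance, the four points are pairwise
independent.

Our argument therefore cannot exclude a positive density of four-point
lines within a plane. For this reason it does not settle the conjecture of
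Campbell, Geelen, and Kroeker~\cite{CGK} that $\overline s\le3+o(1)$ in
the complex plane, even at bounded height.

\appendix
\section{Proof of the isotropic position lemma}\label{app:frame}

We first prove Lemma~\ref{lem:frame}(i). By compactness of the
Grassmannians, there is $\eta\in(0,1)$ such that
\[
\nu\{u:\dist(u,U)<\eta\}\le\frac{\dim U}r-\eta
\]
for every nonzero proper linear subspace $U$. Here $u$ denotes a unit
representative. For $A\in\mathrm{SL}_r(\C)$, put
$\Phi(A)\coloneq\int\log\|Au\|\,d\nu$.

Let $a_1\ge\dots\ge a_r$ be the singular values of $A$, and let $U_j$ be
spanned by its last $r-j$ right singular vectors. Then
$\|Au\|\ge a_j\dist(u,U_j)$. Let $j(u)$ be the least index $j\ge1$ with
$\dist(u,U_j)\ge\eta$; it exists because $U_r=0$. For $j<r$, the event
$j(u)\le j$ has probability at least $j/r+\eta$. Summation by parts and
$\prod_ja_j=1$ give
\[
\Phi(A)\ge\log\eta+\log a_r
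+\sum_{j<r}\left(\frac jr+\eta\right)\log\frac{a_j}{a_{j+1}}
=\log\eta+\eta\log\frac{a_1}{a_r}.
\]
Thus $\Phi$ attains its minimum, at some $A$. Differentiating
$\Phi(\exp(tB)A)$ at $t=0$ shows that $\tr(BS(A_*\nu))=0$ for every
traceless Hermitian $B$. Hence $S(A_*\nu)=I_r/r$.

For (ii), add to $\nu$ the positive multiple of the uniform measure that
makes the total mass $r\rho'$. After division by $r\rho'$, the sum
satisfies the hypothesis of (i). In the resulting coordinates the sum has
frame operator $\rho'I_r$, which dominates $S(A_*\nu)$.\hfill$\square$

\end{document}
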